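\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\caR}{\mathcal R}
\newcommand{\caS}{\mathcal S}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\es}{\varnothing}

\begin{document}

\title{\bf Short proofs of the mean-field toppling probability and of the
zero dissipation limit in the abelian avalanche model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract}:
The abelian avalanche model is a sandpile with continuous heights in which
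an amount $\gamma\ge0$ is lost at every toppling. J\'arai, Redig \& Saada
proved that for $d>4$ the probability that an addition at the origin makes
$x$ topple is comparable to the Green's function, uniformly in $x$ and
$\gamma$. We give a short proof of this theorem. It rests on a convolution
inequality, obtained by cutting one loop out of a random walk path. The
only random walk estimate needed is that $n$-step transition probabilities
are $O(n^{-d/2})$. We also give a short proof that the stationary dynamics
converges to the critical one as $\gamma\downarrow0$.
\end{quote}
\normalsize

\section{Introduction}

In the {\em abelian sandpile model} of Bak, Tang \& Wiesenfeld \cite{btw}
and Dhar \cite{Dhar}, a single added grain can set off an avalanche of any
size. The model can be moved away from criticality by letting each toppling
dissipate an amount $\gamma$ of height. To allow small $\gamma$ one uses
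continuous heights, which leads to the {\em abelian avalanche model} of
Gabrielov \cite{G93}. J\'arai, Redig \& Saada \cite{JRS} studied this model
on $\Zd$ and described how it approaches criticality.

\medbreak
We reprove, at full strength, the following results of \cite{JRS}. The
first is our main subject.
\begin{enumerate}
\item {\em The mean-field toppling probability} \cite[Theorem 6.2]{JRS}.
For $d>4$, the probability that $x$ topples after an addition at $0$ lies
between $c(d)\,G^{(\gamma)}(0,x)$ and $G^{(\gamma)}(0,x)$, for all $x$ and
all $\gamma\ge0$. Here $G^{(\gamma)}$ is the Green's function with killing
rate $\gamma$. This is Theorem \ref{thm:main} below.
\item {\em The zero dissipation limit} \cite[Theorems 4.3 and 7.1]{JRS}.
As $\gamma\downarrow0$, the stationary measure and the stationary process
converge to those of the critical model. This is Theorem \ref{thm:zero}.
\end{enumerate}
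We use no result of \cite{JRS}. In particular, we neither use nor reprove
its theorems on the uniqueness of the infinite-volume limit and the decay
of covariances for $\gamma>0$.

The difficulty in the first result is the lower bound. In \cite{JRS} it is
reduced, through the waves of Ivashkevich, Ktitarev \& Priezzhev
\cite{IKP}, to showing that a killed walk conditioned to reach $x$ avoids
an independent walk. The two walks are then steered through cones by means
of the invariance principle, the Harnack principle and estimates on exit
distributions, with different arguments for $|x|\le\gamma^{-1/2}$ and
$|x|>\gamma^{-1/2}$. We know of no other proof that is uniform in
$\gamma$. For $\gamma=0$, Bhupatiraju, Hanson \& J\'arai \cite{BHJ} treat
$d\le4$ and refer to \cite{JRS} for $d>4$. Barlow \& J\'arai
\cite[Section 3]{BJ} prove a related lower bound for loop-erased walk
without killing, again by separating paths.

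Our proof has no conditioned walks and no length scales. Let $\Gamma(x)$ be
the expected number of visits to $0$ by the killed walk from $x$, and let
$g(x)$ be the probability that $0$ lies on its loop-erasure. Every visit
belongs to a loop attached to the loop-erasure, and this gives
\[
  \Gamma(x)\le\sum_y g(x-y)\,\Gamma(y)^2 .
\]
For $d>4$, the terms with $y$ outside a fixed ball contribute at most
$\Gamma(x)/2$. Each remaining term is at most a constant times the
probability that $x$ topples, and the lower bound follows.

Several ingredients come from earlier work. For $\gamma=0$, Lemma
\ref{lem:past} is a known consequence of the burning bijection of Majumdar
\& Dhar \cite{MD92} in the form given by J\'arai \& Werning \cite{JW}; it
is also stated in \cite{BR}. We prove it for all $\gamma$ by deletion and
contraction, a method applied to this model in \cite{G93}. Proposition
\ref{prop:past} is a version of the last wave bound of \cite{IKP,JRS,BHJ},
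and its proof follows the inverse avalanche viewpoint of Dhar \& Manna
\cite{DM}. The decomposition of a path into its loop-erasure and loops is
classical \cite[Chapter 9]{LL}. Hutchcroft \cite{H} derives mean-field tail
exponents for $\gamma=0$ from the summability condition that we use. As we
do, he first obtains non-intersection at some vertex within bounded
distance of the given one. What we add is the combination of the inequality
above with the uniform estimate \eqref{e:tail} and Lemma \ref{lem:nbr}.

For the second result, our argument for the measures is that of \cite{JRS}.
For the processes, a first moment computation replaces the semigroup and
martingale arguments used there.

\section{Overview of the model and outline of the paper}

\subsection{Topplings and avalanches}

Fix $\gamma\ge0$ and put $K=2d+\gamma$. We mostly omit the superscript
$(\gamma)$. The letters $\Lambda,U,V,W$ denote finite subsets of $\Zd$, and
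$\deg_W(y)$ is the number of neighbors of $y$ in $W$. Let $P(y,z)=1/K$ if
$y$ and $z$ are neighbors, and $P(y,z)=0$ otherwise. The toppling matrix is
$\Delta=K(I-P)$. With $P_\Lambda$ and $\Delta_\Lambda$ the restrictions to
$\Lambda$, set
\[
  \Gamma_\Lambda=\sum_{n\ge0}P_\Lambda^n,\qquad
  G_\Lambda=\Delta_\Lambda^{-1}=\Gamma_\Lambda/K .
\]
As $\Lambda\uparrow\Zd$ these increase to $\Gamma=\sum_nP^n$ and
$G=\Gamma/K$, which are finite if $\gamma>0$ or $d\ge3$.

A configuration $\eta$ assigns a height $\eta_y\in[0,\infty)$ to each site.
It is {\em stable} if all heights are below $K$. A {\em toppling} at $y$
lowers $\eta_y$ by $K$ and raises the height of each neighbor by $1$. It is
{\em legal} if $\eta_y\ge K$. By the abelian property \cite{Dhar,G93}, all
maximal legal sequences of topplings in $\Lambda$ topple $z$ the same
number $N_\Lambda(\eta)_z$ of times. Hence $N_\Lambda(\eta)$ is
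non-decreasing in $\eta$ and in $\Lambda$. Put
$N(\eta)=\sup_\Lambda N_\Lambda(\eta)$. When this is finite at every site,
the stabilization of $\eta$ is $\caS(\eta)=\eta-\Delta N(\eta)$.

For stable $\eta$, the toppling numbers, addition operator and avalanche
cluster are
\begin{gather*}
  n_\Lambda(y,z,\eta)=N_\Lambda(\eta+\delta_y)_z,\qquad
  a_{\Lambda,y}\eta=\eta+\delta_y-\Delta_\Lambda n_\Lambda(y,\cdot,\eta),\\
  \Av_{\Lambda,y}(\eta)=\{z\in\Lambda:n_\Lambda(y,z,\eta)\ge1\}.
\end{gather*}
We drop $\Lambda$ for the same objects on $\Zd$.

\subsection{Stationary measures, Dhar's formula}

A finite set $F\ne\es$ is {\em forbidden} for $\eta$ if $\eta_y<\deg_F(y)$
for all $y\in F$. A configuration with no forbidden set is {\em allowed}.
Let $\caR_\Lambda$ be the set of stable allowed configurations on
$\Lambda$, and let $m_\Lambda$ be normalized Lebesgue measure on it.
Gabrielov \cite[Sections 3, 4]{G93} showed that
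$\Vol(\caR_\Lambda)=\det\Delta_\Lambda$, and that each $a_{\Lambda,y}$ is a
bijection of $\caR_\Lambda$ preserving $m_\Lambda$. Taking expectations in
the definition of $a_{\Lambda,y}$ gives Dhar's formula
\begin{equation}\label{e:dhar}
  \E_{m_\Lambda}\,n_\Lambda(y,z,\eta)=G_\Lambda(y,z).
\end{equation}

The marginal of $m_\Lambda$ on $V\subseteq\Lambda$ has constant density on
each product of the intervals $[0,1),\dots,[2d-1,2d),[2d,K)$, and there are
finitely many such products. So every exhaustion of $\Zd$ has a subsequence
along which all finite-dimensional marginals converge in total variation.
We let $m=m^{(\gamma)}$ be {\em any} limit obtained in this way, and we
take limits in $\Lambda$ along the corresponding sequence. Our results
therefore apply to the weak limit considered in \cite{JRS}.

When $\gamma=0$, the integer parts of the heights form the usual abelian
sandpile. The fractional parts are independent and uniform, and they do not
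affect topplings. We quote two facts about this case. For $d\ge2$, the
measures $m^{(0)}_\Lambda$ converge to the same limit along every
exhaustion (\cite{AJ}, \cite[Appendix]{JR}, \cite[Theorem 3]{JW}). For
$d\ge3$, each cluster $\Av_y$ is finite $m^{(0)}$-almost surely
\cite[Theorem 3.11]{JR}.

\subsection{Outline of the paper}

Section \ref{sec:finite} gives two lower bounds on toppling probabilities
in finite volume, valid in every dimension. In Section \ref{sec:exponent}
we pass to $\Zd$ and prove the main theorem. Section \ref{sec:zero}, on the
zero dissipation limit, does not depend on Section \ref{sec:finite} or on
Theorem \ref{thm:main}.

\section{The abelian avalanche model in finite volume}\label{sec:finite}

\subsection{Burning and spanning trees}

Let $0\in\Lambda$. For $\eta\in\caR_\Lambda$, let $W(\eta)$ be the largest
set $W\subseteq\Lambda$ such that
\[
  \eta_y<\deg_W(y)\qquad\text{for all }y\in W\setminus\{0\}.
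\]
It exists because this property is preserved under unions. It contains $0$
and does not depend on $\eta_0$. (It is the set left over by Dhar's burning
algorithm if $0$ is never burnt.)

Give weight $1$ to the edges inside $\Lambda$, and join each $y\in\Lambda$
to a new vertex $\varpi$ by an edge of weight $\kappa_y=K-\deg_\Lambda(y)$.
Let $\mu_\Lambda$ choose a spanning tree of this network with probability
proportional to its weight, the product of its edge weights. Let $\past(0)$
be the set of sites whose path to $\varpi$ in the tree contains $0$.

\begin{lemma}\label{lem:past}
The law of $W(\eta)$ under $m_\Lambda$ is the law of $\past(0)$ under
$\mu_\Lambda$.
\end{lemma}

\begin{proof}
For any $U$ and any $\kappa\in[0,\infty)^U$, form the network as above, and
let $\caR(U,\kappa)$ be the set of allowed configurations on $U$ with
$\eta_y<\deg_U(y)+\kappa_y$ for all $y$. Suppose that $\kappa_v>0$. Let
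$\kappa'$ be $\kappa$ with $\kappa_v$ replaced by $0$. On
$U\setminus\{v\}$, let $\kappa''$ be $\kappa$ increased by $1$ at the
neighbors of $v$. A site $v$ with $\eta_v\ge\deg_U(v)$ lies in no forbidden
set, so $\caR(U,\kappa)$ is the disjoint union of
\[
  \caR(U,\kappa')\qquad\text{and}\qquad
  [\deg_U(v),\deg_U(v)+\kappa_v)\times\caR(U\setminus\{v\},\kappa'').
\]
Hence $f(U,\kappa)=\Vol(\caR(U,\kappa))$ satisfies
\begin{equation}\label{e:dc}
  f(U,\kappa)=f(U,\kappa')+\kappa_v\,f(U\setminus\{v\},\kappa'').
\end{equation}
The total weight of spanning trees also satisfies \eqref{e:dc}, by deletion
and contraction of the edge $\{v,\varpi\}$. Both quantities are $1$ if
$U=\es$, and both are $0$ if $U\ne\es$ and $\kappa\equiv0$. They are
therefore equal, by induction on $|U|$ and on the number of non-zero
$\kappa_y$.

Now let $0\in U$, fix a set $B$, and count only configurations with
$W(\eta)=B$ and trees with $\past(0)=B$. For $v\ne0$, both restricted
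quantities still satisfy \eqref{e:dc}. Indeed, if $\eta_v\ge\deg_U(v)$ then
$v\notin W(\eta)$, and removing $v$ does not change $W(\eta)$. If a tree
contains $\{v,\varpi\}$ then $v\notin\past(0)$, and contracting this edge
does not change $\past(0)$. By the same induction we may thus assume that
$\kappa$ vanishes outside $0$. Then $W(\eta)=U$ for every configuration and
$\past(0)=U$ for every tree of positive weight, so the equality of the
totals completes the proof.
\end{proof}

\subsection{Two lower bounds on toppling probabilities}

Let $S$ be the walk that moves according to $P$ and, with the remaining
probability $\gamma/K$, jumps to $\varpi$ and stops. Let $S^\Lambda$ be the
same walk, sent to $\varpi$ also when it steps out of $\Lambda$. This is
the random walk on the network above. Writing $\LE$ for chronological
loop-erasure, put
\[
  g_\Lambda(x,y)=\Pr^x\big(y\in\LE(S^\Lambda)\big).
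\]
By Wilson's theorem \cite{Wilson}, the path from $x$ to $\varpi$ under
$\mu_\Lambda$ has the law of $\LE(S^\Lambda)$ started at $x$. So Lemma
\ref{lem:past} gives $m_\Lambda(x\in W(\eta))=g_\Lambda(x,0)$.

\begin{proposition}\label{prop:past}
For $0,x\in\Lambda$ we have
$m_\Lambda(x\in\Av_{\Lambda,0})\ge g_\Lambda(x,0)/K$.
\end{proposition}

\begin{proof}
Condition on all heights except $\eta_0$. This fixes $W=W(\eta)$. Any
forbidden set must contain $0$ and lie in $W$, so $\eta$ is allowed exactly
when $\eta_0\ge\deg_W(0)$. Thus $\eta_0$ is conditionally uniform on
$[\deg_W(0),K)$, and the event $L=\{\eta_0<\deg_W(0)+1\}$ has conditional
probability at least $1/K$.

Suppose that $\xi\in\caR_\Lambda$ and $\eta=a_{\Lambda,0}\xi\in L$. Let $F$
be the set of sites of $W=W(\eta)$ that do not topple in this avalanche.
Each $y\in F$ receives at least $1$ from every neighbor in $W\setminus F$,
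so
\[
  \xi_y+\deg_{W\setminus F}(y)\le\eta_y-\delta_0(y)<\deg_W(y).
\]
That is, $\xi_y<\deg_F(y)$ on $F$. Since $\xi$ is allowed, $F=\es$, and so
$W(\eta)\subseteq\Av_{\Lambda,0}(\xi)$. As $a_{\Lambda,0}$ preserves
$m_\Lambda$, we obtain
\[
  m_\Lambda(x\in\Av_{\Lambda,0})\ge m_\Lambda\big(L\cap\{x\in W(\eta)\}\big)
  \ge m_\Lambda(x\in W(\eta))/K. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nbr}
If $x,x'\in\Lambda$ are neighbors, then
$m_\Lambda(x\in\Av_{\Lambda,0})\ge m_\Lambda(x'\in\Av_{\Lambda,0})/K$.
\end{lemma}

\begin{proof}
Raising $\eta_x$ preserves both the property of being allowed and the event
$\{x'\in\Av_{\Lambda,0}\}$. Given this event and all other heights,
$\eta_x$ is therefore uniform on a subinterval of $[0,K)$ with right
endpoint $K$. With conditional probability at least $1/K$ we have
$\eta_x\ge K-1$, and then the toppling of $x'$ forces $x$ to topple.
\end{proof}

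\section{Avalanches in infinite volume}\label{sec:exponent}

\subsection{Passing to the limit}

\begin{lemma}\label{lem:limit}
Let $\gamma>0$ or $d\ge3$. Then $\E_m\,n(y,z,\eta)\le G(y,z)$, avalanches
are finite $m$-almost surely, $a_y$ preserves $m$, and
$m_\Lambda(x\in\Av_{\Lambda,y})\to m(x\in\Av_y)$.
\end{lemma}

\begin{proof}
The function $n_V(y,z,\cdot)$ is bounded and local, and $n_V\le n_\Lambda$
for $\Lambda\supseteq V$. So \eqref{e:dhar} gives
$\E_m\,n_V(y,z,\eta)\le G(y,z)$, and we let $V\uparrow\Zd$. Finiteness
follows from $\sum_zG(y,z)=1/\gamma$ if $\gamma>0$, and was quoted above
for $\gamma=0$.

Let $E_V$ be the event that all neighbors of sites of $\Av_{V,y}$ lie in
$V$. It is local, and $m(E_V)\to1$ as $V\uparrow\Zd$. On $E_V$ the
avalanche is the same in $V$, in every $\Lambda\supseteq V$ and in $\Zd$.
Letting first $\Lambda$ and then $V$ increase, we get the last claim. In
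the same way $\E_{m_\Lambda}f(a_{\Lambda,y}\eta)\to\E_mf(a_y\eta)$ for
bounded local $f$, which shows that $a_y$ preserves $m$.
\end{proof}

\subsection{The toppling probability exponent in $d>4$}

\begin{theorem}\label{thm:main}
Let $d>4$. There is a constant $c=c(d)>0$ such that, for all $\gamma\ge0$
and all $x\in\Zd$,
\[
  c\,G^{(\gamma)}(0,x)\le m^{(\gamma)}\big(x\in\Av^{(\gamma)}_0(\eta)\big)
  \le G^{(\gamma)}(0,x).
\]
\end{theorem}

\begin{proof}
Write $\tau(x)=m(x\in\Av_0)$, $\Gamma(x)=\Gamma(0,x)=\Gamma(x,0)$ and
$P^j(x)=P^j(0,x)$. The upper bound follows from Lemma \ref{lem:limit} and
Markov's inequality.

If $\gamma\ge1$, no site topples twice: the first site to do so would have
height less than $K+1+2d-K\le K$ at that moment. Then \eqref{e:dhar} and
Lemma \ref{lem:limit} give $\tau(x)=G(0,x)$. From now on let
$0\le\gamma<1$.

\medskip
\noindent{\bf Step 1: The tail of the bubble diagram}

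Let $b_k$ be the largest $k$-step transition probability of simple random
walk, so that $P^k(y)\le b_k\le C(d)(k+1)^{-d/2}$ \cite[Chapter 2]{LL}. Put
$\beta_j=2\sum_{k\ge j}b_k$. Since $d>4$,
\[
  A:=\sum_{j\ge0}\beta_j=2\sum_{k\ge0}(k+1)\,b_k<\infty .
\]
Choose an integer $R\ge0$ with $\sum_{j>R}\beta_j\le1/2$. Both $A$ and $R$
depend on $d$ only. Expanding the square, we have
\[
  \Gamma(y)^2\le2\sum_{j\le k}P^j(y)P^k(y)\le\sum_{j\ge0}\beta_jP^j(y).
\]
In particular $\sum_y\Gamma(y)^2\le A$. If $\|y\|_1>R$, only terms with
$j>R$ contribute. Moreover,
$\sum_yP^j(y)\Gamma(x-y)=\sum_{n\ge j}P^n(x)\le\Gamma(x)$. Therefore
\begin{equation}\label{e:tail}
  \sum_{\|y\|_1>R}\Gamma(x-y)\,\Gamma(y)^2
  \le\sum_{j>R}\beta_j\,\Gamma(x)\le\tfrac12\Gamma(x).
\end{equation}

\medskip
\noindent{\bf Step 2: Cutting out a loop}

Let $\omega$ be a path from $x$ to $\varpi$ in the network on $\Lambda$.
Its loop-erasure $(y_0,y_1,\dots)$ is obtained as follows. Start with
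$s_0=0$. Put $y_k=\omega(s_k)$, let $t_k$ be the time of the last visit to
$y_k$, and put $s_{k+1}=t_k+1$. Every time before the arrival at $\varpi$
lies in exactly one interval $[s_k,t_k]$.

Weight each path by the product of its transition probabilities under
$S^\Lambda$. The pairs $(\omega,i)$ with $\omega(i)=0$ have total weight
$\Gamma_\Lambda(x,0)$. Given such a pair, take $k$ with $s_k\le i\le t_k$,
put $y=y_k$, and cut out the loop $\omega[s_k,t_k]$. This produces three
paths:
\begin{itemize}
\item a path $\omega'$ from $x$ to $\varpi$ with the same loop-erasure as
$\omega$, so that $y\in\LE(\omega')$;
\item the path $\omega[s_k,i]$ from $y$ to $0$;
\item the path $\omega[i,t_k]$ from $0$ to $y$.
\end{itemize}
The product of their weights is the weight of $\omega$. They determine
$(\omega,i)$, because the loop was attached at the last visit of $\omega'$
to $y$. Hence
\[
  \Gamma_\Lambda(x,0)\le\sum_{y\in\Lambda}
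  g_\Lambda(x,y)\,\Gamma_\Lambda(y,0)\,\Gamma_\Lambda(0,y).
\]

Let $g(x)=\Pr^x(0\in\LE(S))$, and note that $g(x)\le\Gamma(x)$. The walk
$S$ visits each site finitely often, so the events $\{y\in\LE(S^\Lambda)\}$
and $\{y\in\LE(S)\}$ almost surely agree for all large $\Lambda$. Thus
$g_\Lambda(x,y)\to g(x-y)$. Since $\sum_y\Gamma(y)^2<\infty$, dominated
convergence yields
\begin{equation}\label{e:conv}
  \Gamma(x)\le\sum_{y\in\Zd}g(x-y)\,\Gamma(y)^2 .
\end{equation}

\medskip
\noindent{\bf Step 3: The remaining terms}

By Lemma \ref{lem:limit}, Proposition \ref{prop:past} and Lemma
\ref{lem:nbr} pass to the limit. For $\|y\|_1\le R$ they give
\[
  g(x-y)\le K\,\tau(x-y)\le K^{R+1}\tau(x).
\]
For $\|y\|_1>R$ we use $g\le\Gamma$ and \eqref{e:tail}. Then \eqref{e:conv}
becomes
\[
  \Gamma(x)\le A\,K^{R+1}\tau(x)+\tfrac12\Gamma(x).
\]
As $\Gamma=KG$ and $K\le2d+1$, the lower bound holds with
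$c=\big(2A(2d+1)^R\big)^{-1}$.
\end{proof}

\begin{remark}
For $\gamma=0$ the Green's function is of order $|x|^{2-d}$. So the
exponent $\theta$ of \cite{JRS}, defined by
$m^{(0)}(x\in\Av_0)\approx|x|^{2-d-\theta}$, exists and equals $0$ for
$d>4$.
\end{remark}

\section{The zero dissipation limit}\label{sec:zero}

Let $X_t=(X_{y,t})_{y\in\Zd}$ be independent Poisson processes with rates
$\varphi(y)$, and let $\eta^{(\gamma)}$ be independent of them with law
$m^{(\gamma)}$. The stationary process with dissipation $\gamma\ge0$ is
$\eta^{(\gamma)}_t=\caS^{(\gamma)}(\eta^{(\gamma)}+X_t)$. Configurations
carry the metric $\sum_y2^{-|y|}\min\{|\eta_y-\eta'_y|,1\}$.

\begin{theorem}\label{thm:zero}
\begin{itemize}
\item[(a)] For $d\ge2$, $m^{(\gamma)}\to m^{(0)}$ weakly as
$\gamma\downarrow0$.
\item[(b)] Let $d\ge3$, and suppose that
$\sum_y\varphi(y)G^{(0)}(y,z)<\infty$ for all $z$. Then, as
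$\gamma\downarrow0$, the process $\eta^{(\gamma)}_t$ converges to
$\eta^{(0)}_t$ weakly in the Skorokhod space $D[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em (a)} Let $H=\{y\in\Lambda:\eta_y\ge2d\}$. Sites of $H$ lie in no
forbidden set. Hence, given $H$, the heights on $\Lambda\setminus H$ have
law $m^{(0)}_{\Lambda\setminus H}$. For the same reason, and by Cramer's
rule,
\[
  m^{(\gamma)}_\Lambda(y\in H)
  =\gamma\,\frac{\det\Delta_{\Lambda\setminus\{y\}}}{\det\Delta_\Lambda}
  =\gamma\,G_\Lambda(y,y)
  \le\frac{\gamma}{K}\sum_{k\ge0}\Big(\frac{2d}{K}\Big)^kb_k
  =:\varepsilon(\gamma).
\]
This is an Abel mean of the sequence $b_k\to0$, so
$\varepsilon(\gamma)\to0$. Given $V$ and $\delta>0$, choose
$V'\supseteq V$ such that for every $U\supseteq V'$ the marginals of
$m^{(0)}_U$ and $m^{(0)}$ on $V$ are within $\delta$ in total variation.
For $\Lambda\supseteq V'$, the marginals of $m^{(\gamma)}_\Lambda$ and
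$m^{(0)}$ on $V$ are then within $\delta+|V'|\varepsilon(\gamma)$. Let
$\Lambda\uparrow\Zd$, then $\gamma\downarrow0$, then $\delta\downarrow0$.

\medskip
{\em (b)} Fix a sequence $\gamma\downarrow0$. By {\em (a)} and Skorokhod's
representation theorem, we may assume that $\eta^{(\gamma)}\to\eta^{(0)}$
almost surely, with all these configurations independent of $X$. Fix a site
$z$, and for $\xi:\Zd\to\{0,1,\dots\}$ write
$u^{(\gamma)}(\xi)=N^{(\gamma)}(\eta^{(\gamma)}+\xi)_z$.

\medskip
\noindent{\bf Step 1: Dhar's formula in infinite volume}

By Lemma \ref{lem:limit}, $a_y$ preserves $m$, so
$\Delta\,\E_m\,n(y,\cdot,\eta)=\delta_y$. The function
$h=G(y,\cdot)-\E_m\,n(y,\cdot,\eta)$ therefore satisfies $h=Ph$ and
$0\le h\le G(y,\cdot)$. Hence $h\le P^jG(y,\cdot)\to0$ as $j\to\infty$, so
$h=0$. Adding one unit at a time, we get for finitely supported $\xi$ and
every $\gamma\ge0$
\begin{equation}\label{e:mean}
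  \E\,u^{(\gamma)}(\xi)=\sum_y\xi_y\,G^{(\gamma)}(y,z).
\end{equation}
A finite legal sequence involves finitely many sites, so \eqref{e:mean}
extends to all $\xi$ by monotone convergence. Since
$G^{(\gamma)}\le G^{(0)}$, this also shows that the processes are well
defined.

\medskip
\noindent{\bf Step 2: A fixed set of additions}

Let $\sum_y\xi_yG^{(0)}(y,z)<\infty$. Almost surely no height of
$\eta^{(0)}$ is an integer. So in a finite legal sequence for
$\eta^{(0)}+\xi$ without dissipation, every toppling occurs at a height
strictly above $2d$. For small $\gamma$, the same sequence is then legal
for $\eta^{(\gamma)}+\xi$ with dissipation $\gamma$. Thus
$\liminf u^{(\gamma)}(\xi)\ge u^{(0)}(\xi)$. On the other hand,
\eqref{e:mean} gives $\E\,u^{(\gamma)}(\xi)\le\E\,u^{(0)}(\xi)$. By
dominated convergence,
\begin{equation}\label{e:L1}
  \E\,\big|u^{(\gamma)}(\xi)-u^{(0)}(\xi)\big|
  \le2\,\E\,\big(u^{(0)}(\xi)-u^{(\gamma)}(\xi)\big)^+\longrightarrow0 .
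\end{equation}

\medskip
\noindent{\bf Step 3: Uniformity in time}

Put $J^{(\gamma)}_y(\xi)=u^{(\gamma)}(\xi+\delta_y)-u^{(\gamma)}(\xi)$. Let
$\Pi$ be the set of pairs $(y,s)$ such that an addition occurs at $y$ at
time $s\le1$. These times are almost surely distinct. The Mecke formula
\cite[Theorem 4.1]{LP} states that, for $f\ge0$,
\[
  \E\sum_{(y,s)\in\Pi}f(y,X_s-\delta_y)
  =\sum_y\varphi(y)\int_0^1\E f(y,X_s)\,ds .
\]
The function $t\mapsto u^{(\gamma)}(X_t)$ is non-decreasing and starts at
$0$. For $(y,s)\in\Pi$, it jumps at time $s$ by at least
$J^{(\gamma)}_y(X_s-\delta_y)$. By the Mecke formula and \eqref{e:mean},
the sum of these lower bounds has mean $\sum_y\varphi(y)G^{(\gamma)}(y,z)$,
which equals $\E\,u^{(\gamma)}(X_1)$. So they account for the whole
increase, and almost surely
\[
  u^{(\gamma)}(X_t)=\sum_{(y,s)\in\Pi,\ s\le t}J^{(\gamma)}_y(X_s-\delta_y)
  \qquad\text{for all }t\le1 .
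\]
Applying the Mecke formula again, we find
\[
  \E\sup_{t\le1}\big|u^{(\gamma)}(X_t)-u^{(0)}(X_t)\big|
  \le\sum_y\varphi(y)\int_0^1
  \E\,\big|J^{(\gamma)}_y(X_s)-J^{(0)}_y(X_s)\big|\,ds .
\]
Conditionally on $X_s$, the expectation on the right is at most
$2G^{(0)}(y,z)$ by \eqref{e:mean}, and it tends to $0$ by \eqref{e:L1}. So
the right hand side tends to $0$ by dominated convergence.

This holds for every $z$, and
$\eta^{(\gamma)}_t=\eta^{(\gamma)}+X_t
-\Delta^{(\gamma)}N^{(\gamma)}(\eta^{(\gamma)}+X_t)$. Hence each coordinate
of $\eta^{(\gamma)}_t$ is c\`adl\`ag and converges to that of
$\eta^{(0)}_t$ in probability, uniformly in $t\le1$. This implies weak
convergence in $D[0,1]$.
\end{proof}

\end{document}
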